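\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\gs}{\textsc{Gs}}

\title{On the Efficiency of the Walrasian Mechanism:\\ A Short Proof via Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babaioff, Lucier, Nisan and Paes Leme showed that when agents have gross substitutes valuations and do not overbid, every equilibrium of the Walrasian mechanism achieves a quarter of the optimal welfare. More generally, they bounded the price of anarchy of every declared welfare maximizer by $4+2\gamma$, where $\gamma$ is the exposure factor, even with correlated types. Their proof rests on the theorem that gross substitutes valuations are closed under aggregation.

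We give an elementary proof of the full bound. We take the coordinate-wise maximum of the Walrasian prices that arise from the agents' unilateral deviations, and bound its total by applying the definition of gross substitutes directly. The only background fact is the existence of Walrasian prices, which is already needed to define the Walrasian mechanism.
\end{abstract}

\section{Introduction}

Market-clearing prices allocate goods efficiently when traders state their demands honestly. A trader who can move prices, however, may prefer to understate his demand. Following Hurwicz \cite{Hurwicz}, one can study this through the \emph{Walrasian mechanism}, in which agents submit valuations and trade takes place at a competitive equilibrium of the submitted market.

Babaioff, Lucier, Nisan and Paes Leme \cite{BLNP} proved that with gross substitutes and no overbidding, strategic behavior costs at most a factor of $4$ in welfare, however small the market. Their general theorem gives the factor $4+2\gamma$ for every \emph{declared welfare maximizer}, where $\gamma$ measures how far agents expose themselves to paying more than their value.

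Their proof, the only one of the general theorem that we know of, lets each agent deviate to half his valuation. It bounds his utility in terms of the harm that losing his optimal bundle would cause the other agents. To add up these externalities, it needs the optimal declared welfare, with and without each agent, to be submodular in the set of items. This comes from two structure theorems: gross substitutes valuations are closed under the OR operation \cite{LLN,Murota}, and they are submodular \cite{GS}.

\paragraph{Our results}
We prove the same theorem without externalities, submodularity or closure under OR. The proof covers every declared welfare maximizer, every $\gamma\ge 0$, and Bayes-Nash equilibria with correlated types.

The idea is to build one price vector that serves all deviations at once. Start from Walrasian prices for the submitted bids. For each agent $i$ in turn, raise the prices to at least those that clear the market in which $i$ deviates. Throughout, keep track of total prices plus total declared surplus, a quantity that starts at the declared welfare. In step $i$, an increase on an item held by another agent in the deviating market is offset by that agent's loss of surplus, because gross substitutes keeps the item in his demand. Only increases on the deviator's own bundle remain, and we charge these to him.

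For the Walrasian mechanism, all the prices involved are outputs of the mechanism, so the proof imports nothing. For other mechanisms it uses the existence theorem of Kelso and Crawford \cite{KC}, whose short classical proof is in Appendix~\ref{app:existence}.

\paragraph{Other related work}
The half-value deviation, the resulting inequality~\eqref{eq:smooth} and its use at equilibrium are from \cite{BLNP}, which builds on the smoothness method \cite{Roughgarden,ST} and its version for correlated types \cite{LPL}. What we contribute is the derivation of~\eqref{eq:smooth}.

The quantity we track is Ausubel's Lyapunov function \cite{Ausubel}, which is also the dual objective of the configuration LP \cite{BM}. Our one lemma is a close relative of the submodularity of indirect utility under gross substitutes \cite{AM} and of the lattice property of Walrasian prices \cite{GS}, although it uses neither. Dual solutions have been used to bound the price of anarchy in other games by Kulkarni and Mirrokni \cite{KM} and by Nguyen \cite{Nguyen}.

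Externality arguments related to that of \cite{BLNP} appear in D\"utting, Henzinger and Starnberger \cite{DHS} for VCG payments, and in D\"utting, Kesselheim and Tardos \cite{DKT} for linear relaxations. Cole and Tao \cite{CT} give conditions under which the Walrasian mechanism approaches full efficiency in large markets.

\section{Preliminaries}

\paragraph{Notation}
There are $n$ agents and a set $M$ of $m$ items. For a price vector $\vc{p}\in\R_+^M$ we write $\vc{p}(S)=\sum_{j\in S}p_j$. The coordinate-wise maximum of $\vc{p}$ and $\vc{q}$ is $\vc{p}\vee\vc{q}$. A \emph{valuation} is a monotone function $v:2^M\to\R_+$ with $v(\emptyset)=0$. Its \emph{surplus} at $\vc{p}$ is
\[
U_v(\vc{p})=\max_{S\subseteq M}\,[v(S)-\vc{p}(S)]\ \ge\ 0,
\]
and the bundles attaining the maximum are \emph{demanded} at $\vc{p}$.

\paragraph{Gross substitutes}
We write $v\in\gs$ if, whenever $\vc{p}\le\vc{q}$ and $X$ is demanded at $\vc{p}$, some bundle demanded at $\vc{q}$ contains $\{j\in X: p_j=q_j\}$. If $v\in\gs$ then $v/2\in\gs$, as one sees by rescaling prices.

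\paragraph{Market economy}
For a profile $\vc{b}=(b_1,\dots,b_n)$ of valuations, $W(\vc{b})$ is the maximum of $\sum_k b_k(X_k)$ over partitions $(X_1,\dots,X_n)$ of $M$. A partition attaining it is \emph{optimal}. A \emph{Walrasian equilibrium} is a partition together with prices at which each $b_k$ demands $X_k$.

\begin{fact}[\cite{KC,GS}; see Appendix~\ref{app:existence}]\label{fact:prices}
If $\vc{b}\in\gs^n$, then every optimal partition for $\vc{b}$ forms a Walrasian equilibrium with some price vector.
\end{fact}

\paragraph{Auction games and Price of Anarchy}
Agents have true valuations $\vc{v}\in\gs^n$ and submit bids $\vc{b}\in\gs^n$. A mechanism gives agent $i$ a bundle $X_i(\vc{b})$ and charges him $\pi_i(\vc{b})\ge0$. His utility is $u_i(v_i;\vc{b})=v_i(X_i(\vc{b}))-\pi_i(\vc{b})$. In a \emph{Nash equilibrium}, no agent gains by changing his bid.

In the Bayesian setting, $\vc{v}$ is drawn from a possibly correlated distribution and $b_i$ is a function of $v_i$. In a \emph{Bayes-Nash equilibrium}, no agent gains in expectation, conditional on $v_i$, by changing his bid. All expectations are assumed to exist and be finite. The \emph{price of anarchy} is the worst ratio of $\E[W(\vc{v})]$ to $\E[\sum_i v_i(X_i(\vc{b}))]$ at equilibrium. Full information is the case of a point distribution.

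\paragraph{Exposure factor}
The bid $b_i$ has \emph{exposure factor} $\gamma\ge0$ if
\[
\pi_i(b_i,\beta)\le(1+\gamma)\,v_i(X_i(b_i,\beta))
\]
for all bids $\beta$ of the other agents. A Bayesian strategy has exposure factor $\gamma$ if this holds in expectation over $v_i$, for every choice of $\beta$ as a function of $v_i$. We write $\textsc{PoA}_\gamma$ and $\textsc{BPoA}_\gamma$ for the price of anarchy over Nash and Bayes-Nash equilibria in which all strategies have exposure factor $\gamma$.

\paragraph{Declared welfare maximizers}
As in \cite{BLNP}, a \emph{declared welfare maximizer} outputs an optimal partition for $\vc{b}$ and satisfies, for all $i$ and $\vc{b}$:
\begin{itemize}
\item[(i)] $\pi_i(\vc{b})\le b_i(X_i(\vc{b}))$;
\item[(ii)] against some bids of the others, $b_i$ wins the same bundle $X_i(\vc{b})$ and pays exactly $b_i(X_i(\vc{b}))$.
\end{itemize}
The only role of (ii) is to turn a bound on exposure into a bound on overbidding.

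\begin{observation}[\cite{BLNP}]\label{obs:overbid}
In a declared welfare maximizer, if the strategy of agent $i$ has exposure factor $\gamma$, then whatever the strategies of the others,
\begin{equation}\label{eq:overbid}
\E[b_i(X_i(\vc{b}))]\le(1+\gamma)\,\E[v_i(X_i(\vc{b}))].
\end{equation}
\end{observation}

\begin{proof}
For each type $v_i$, let $g(v_i)$ be the maximum of $b_i(S)-(1+\gamma)v_i(S)$ over the finitely many bundles $S$ that his bid can win. By (ii), there are bids $\beta(v_i)$ against which he wins a maximizing $S$ and pays $b_i(S)$. The exposure condition for $\beta$ says that $\E[g(v_i)]\le0$, which implies~\eqref{eq:overbid}.
\end{proof}

\paragraph{Walrasian mechanism}
A \emph{Walrasian mechanism} outputs a Walrasian equilibrium of $\vc{b}$ and charges each agent the price of his bundle. Its partition is optimal, as one sees by summing the agents' demand inequalities. It satisfies (i), because a demanded bundle gives nonnegative surplus.

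Although \cite{BLNP} counts it as a declared welfare maximizer, condition (ii) can fail for non-additive bids. An agent who bids $2$ for either of two items and $3$ for the pair pays at most $1$ per item when he wins both. For this mechanism, the original proof and ours therefore both need~\eqref{eq:overbid} as a hypothesis. It holds whenever $b_i\le(1+\gamma)v_i$, and so it holds with $\gamma=0$ when agents do not overbid.

\section{Bounding the loss of welfare at equilibrium}

The following are Theorems~4.1 and~4.2 of \cite{BLNP}.

\begin{theorem}\label{thm:nash}
With gross substitutes valuations and bids, every declared welfare maximizer has $\textsc{PoA}_\gamma\le4+2\gamma$.
\end{theorem}

\begin{theorem}\label{thm:bayes}
With gross substitutes valuations and bids, and arbitrarily correlated types, every declared welfare maximizer has $\textsc{BPoA}_\gamma\le4+2\gamma$.
\end{theorem}

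The proofs use only optimality of the partition, property (i) and inequality~\eqref{eq:overbid}. They thus also give the factor $4+2\gamma$ for every equilibrium of a Walrasian mechanism that satisfies~\eqref{eq:overbid}, and the factor $4$ when agents do not overbid.

\subsection{Raising prices}

Fix bids $\vc{b}\in\gs^n$ and define
\[
L(\vc{r})=\vc{r}(M)+\sum_k U_{b_k}(\vc{r}).
\]
Clearly $L(\vc{r})\ge\vc{r}(M)$. If $\vc{p}$ is the price vector of a Walrasian equilibrium of $\vc{b}$, the prices cancel and $L(\vc{p})=W(\vc{b})$.

\begin{lemma}\label{lem:raise}
Let $(Y_1,\dots,Y_n)$ and $\vc{q}$ be a Walrasian equilibrium of a market $(c_i,\vc{b}_{-i})$ in which only agent $i$ has changed his bid. Then for every price vector $\vc{r}$,
\[
L(\vc{r}\vee\vc{q})\le L(\vc{r})+\vc{q}(Y_i).
\]
\end{lemma}

\begin{proof}
Let $\vc{d}=(\vc{r}\vee\vc{q})-\vc{r}$. Then $\vc{0}\le\vc{d}\le\vc{q}$, and $\vc{r}\vee\vc{q}$ agrees with $\vc{q}$ wherever $d_j>0$.

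For $k\ne i$, the bid $b_k$ demands $Y_k$ at $\vc{q}$. By gross substitutes, it demands at $\vc{r}\vee\vc{q}$ a bundle $Z$ containing every $j\in Y_k$ with $d_j>0$. Hence
\[
U_{b_k}(\vc{r}\vee\vc{q})=b_k(Z)-\vc{r}(Z)-\vc{d}(Z)\le U_{b_k}(\vc{r})-\vc{d}(Y_k).
\]
The surplus $U_{b_i}$ cannot increase when prices rise. Summing,
\[
L(\vc{r}\vee\vc{q})-L(\vc{r})\le\vc{d}(M)-\sum_{k\ne i}\vc{d}(Y_k)=\vc{d}(Y_i)\le\vc{q}(Y_i).\qedhere
\]
\end{proof}

\subsection{Efficiency of equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
For now let $\vc{v},\vc{b}\in\gs^n$ be arbitrary. Put $c_i=v_i/2$, and let $S_i=X_i(c_i,\vc{b}_{-i})$ be the bundle agent $i$ wins by deviating to $c_i$. By Fact~\ref{fact:prices}, the mechanism's partitions at $\vc{b}$ and at $(c_i,\vc{b}_{-i})$ form Walrasian equilibria with some prices $\vc{p}$ and $\vc{q}^i$, respectively. Set
\[
\vc{r}=\vc{p}\vee\vc{q}^1\vee\dots\vee\vc{q}^n.
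\]
Starting from $L(\vc{p})=W(\vc{b})$ and applying Lemma~\ref{lem:raise} once for each agent, we get
\begin{equation}\label{eq:total}
\vc{r}(M)\le L(\vc{r})\le W(\vc{b})+\sum_i\vc{q}^i(S_i).
\end{equation}
Let $(O_1,\dots,O_n)$ be optimal for $\vc{v}$. Since $c_i$ demands $S_i$ at $\vc{q}^i\le\vc{r}$,
\[
c_i(O_i)-\vc{r}(O_i)\le c_i(S_i)-\vc{q}^i(S_i).
\]
Sum this over $i$ and add~\eqref{eq:total}. All prices cancel, leaving $\frac12W(\vc{v})\le W(\vc{b})+\sum_i c_i(S_i)$. By (i), the deviation gives agent $i$ utility at least $v_i(S_i)-c_i(S_i)=c_i(S_i)$. Therefore
\begin{equation}\label{eq:smooth}
\tfrac12W(\vc{v})\le\sum_i b_i(X_i(\vc{b}))+\sum_i u_i(v_i;\,v_i/2,\vc{b}_{-i}).
\end{equation}

Now let $\vc{b}$ be a Nash equilibrium with exposure factor $\gamma$. By~\eqref{eq:overbid}, the first sum is at most $(1+\gamma)\sum_i v_i(X_i(\vc{b}))$. The $i$th term of the second sum is at most $u_i(v_i;\vc{b})\le v_i(X_i(\vc{b}))$. Thus $W(\vc{v})\le(4+2\gamma)\sum_i v_i(X_i(\vc{b}))$.
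\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Inequality~\eqref{eq:smooth} holds for every realization of valuations and bids, so it holds in expectation. The deviation $v_i/2$ depends only on the agent's own type. Applying the equilibrium condition given $v_i$ and averaging over $v_i$,
\[
\E[u_i(v_i;\,v_i/2,\vc{b}_{-i})]\le\E[u_i(v_i;\vc{b})]\le\E[v_i(X_i(\vc{b}))].
\]
Together with~\eqref{eq:overbid}, this gives $\E[W(\vc{v})]\le(4+2\gamma)\,\E[\sum_i v_i(X_i(\vc{b}))]$.
\end{proof}

The same averaging applies to any distribution of bids that satisfies~\eqref{eq:overbid} and in which no agent gains more than $\delta$ in expectation by switching to $v_i/2$. It gives the same bound with an additive term $2n\delta$. This covers mixed Nash equilibria, coarse correlated equilibria and the empirical play of no-regret learners.

\section{Conclusion}

The bound $4+2\gamma$ follows from comparing $n+1$ Walrasian equilibria, one for the submitted bids and one for each deviation. No structure theory of gross substitutes is needed beyond the existence of these equilibria. The argument does require Walrasian prices, so it does not address the separate bound of $6+4\gamma$ proved in \cite{BLNP} for XOS bids.

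\appendix
\section{Existence of Walrasian prices}\label{app:existence}

For completeness we prove Fact~\ref{fact:prices} by the ascending auction of Kelso and Crawford \cite{KC}. Nothing in this appendix is new.

Fix $\epsilon>0$. Maintain prices $\vc{p}$, initially zero, and disjoint holdings $X_k$, initially empty. Agent $k$ is \emph{quoted} $p_j$ for $j\in X_k$ and $p_j+\epsilon$ for every other item $j$. The invariant is that unheld items have price zero and each $X_k$ lies inside a bundle that $b_k$ demands at his quotes.

While some agent $k$ does not demand $X_k$ itself, he takes a demanded bundle $Z\supsetneq X_k$. The items of $Z\setminus X_k$ leave their previous holders, and their prices rise by $\epsilon$. His own quotes do not change. Any other agent's quotes weakly rise and are unchanged on the items he keeps, so gross substitutes preserves the invariant. A demanded bundle gives nonnegative surplus, so no price ever exceeds $\max_k b_k(M)$, and the process stops.

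Give the unheld items, which are free, to agent $1$. We now have a partition with
\[
b_k(X_k)-\vc{p}(X_k)\ge U_{b_k}(\vc{p})-m\epsilon\qquad\text{for all }k.
\]
Let $\epsilon\to0$ along a sequence on which the partition is constant and the prices converge. The limit is a Walrasian equilibrium, which we again denote by $(X_1,\dots,X_n)$ and $\vc{p}$.

Finally, for any optimal partition $(X'_1,\dots,X'_n)$,
\[
\sum_k[b_k(X'_k)-\vc{p}(X'_k)]\ge\sum_k[b_k(X_k)-\vc{p}(X_k)]=\sum_kU_{b_k}(\vc{p}).
\]
The $k$th term on the left is at most $U_{b_k}(\vc{p})$, so equality holds for every $k$. Hence each $b_k$ demands $X'_k$ at $\vc{p}$. \qed

\end{document}
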